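\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\NL}{\mathcal{NL}}
\newcommand{\p}{\partial}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Energy, rescaling and Noether--Lefschetz loci]{Energy, rescaling, and the non-abelian Noether--Lefschetz locus}
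\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_{\Dol}$ be the family of Higgs bundles attached to the isomonodromic deformation of a semisimple local system in a smooth projective family. Hu, Sun, Yang and Zuo proved that if $\sigma_{\Dol}$ is holomorphic on a connected subvariety meeting the non-abelian Noether--Lefschetz locus, then the subvariety lies in that locus.

We replace holomorphicity by one real inequality, and the subvariety by any connected set. Near a point of the Noether--Lefschetz locus, the harmonic energy exceeds its value at that point by $(1+o(1))\|F\|^2$, where $F$ is a holomorphic map cutting out the locus. The locus is therefore open and closed in the critical set of the energy and in the nilpotent locus. We prove a version of this formula for an arbitrary initial Higgs bundle. We also answer Kerz's question over every algebraic base, with no properness or finite-orbit assumption: if $\sigma_{\Dol}$ is holomorphic, then $\lambda\cdot\sigma_{\Dol}$ is isomonodromic for all $\lambda\in\C^*$. The converse holds over any base for each non-real $\lambda$, and this range is optimal.
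\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a smooth projective morphism with connected fibers of dimension $n\geq1$ and relatively ample line bundle $L$. The base is a connected complex manifold, and after passing to its universal cover we assume that it is simply connected. Fix $0\in S$ and a semisimple complex local system $\V$ on $X_0$. Transporting $\V$ to $X_s$ and applying the non-abelian Hodge correspondence \cite{Simp92,Simp94} gives a section
\[
\sigma_{\Dol}:S\longrightarrow M_{\Dol}(X/S),\qquad s\longmapsto[(E_s,\theta_s)].
\]
For $\lambda\in\C^*$, let $\V_\lambda(s)$ be the local system corresponding to $(E_s,\lambda\theta_s)$. We call $\lambda\cdot\sigma_{\Dol}$ \emph{isomonodromic} on $U\subset S$ if the isomorphism class of $\V_\lambda(s)$ is locally constant on $U$. Simpson's \emph{non-abelian Noether--Lefschetz locus} \cite[\S12]{Simp97} is the closed set
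\[
\NL=\{s\in S\mid \V\text{ underlies a polarized $\C$-VHS on }X_s\}.
\]

Let $U\subset S$ be a connected complex analytic subvariety. Hu, Sun, Yang and Zuo \cite[Theorems 1.5 and 1.7]{HSYZ} proved the following two statements. The second answers a question of Esnault and Kerz.
\begin{enumerate}
\item[(I)] For $\lambda\in S^1\setminus\{\pm1\}$, the section $\sigma_{\Dol}$ is holomorphic on $U$ if and only if $\lambda\cdot\sigma_{\Dol}$ is isomonodromic on $U$.
\item[(II)] If $U$ meets $\NL$ and $\sigma_{\Dol}$ is holomorphic on $U$, then $U\subset\NL$.
\end{enumerate}
This paper concerns two questions that these results leave open.

\begin{question}\label{q_weak}
How much of the holomorphicity assumption in (II) is needed? What replaces $\NL$ if $\V$ is not a variation of Hodge structure?
\end{question}

\begin{question}[{Kerz, \cite[Question 1.4]{HSYZ}}]\label{q_Kerz}
If $\sigma_{\Dol}$ is holomorphic on $U$, is $\lambda\cdot\sigma_{\Dol}$ isomonodromic on $U$ also when $|\lambda|\neq1$?
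\end{question}

\subsection{A variational characterization of the Noether--Lefschetz locus}
The \emph{energy} of $\V$ is the real-analytic function
\[
\E(s)=\E_\V(s):=\int_{X_s}i\tr(\theta_s\wedge\theta_s^*)\wedge c_1(L)^{n-1},
\]
where the adjoint is taken for a harmonic metric. If $0\in\NL$, then $H^1(X_0,\End\V)$ carries a Hodge structure of weight one, with Hodge numbers $h^{p,1-p}$. Our main result is the following.

\begin{thm}\label{thm_main}
Suppose that $0\in\NL$. There are a neighborhood $S'$ of $0$ and a holomorphic map $F:S'\to\C^{h^{-1,2}}$ such that
\begin{equation}\label{eq_main}
\E(s)-\E(0)=(1+o(1))\,\|F(s)\|^2\qquad(s\to0),
\end{equation}
and such that the following conditions on a point $s\in S'$ are equivalent:
\begin{enumerate}
\item[(a)] $s\in\NL$;
\item[(b)] $\theta_s$ is nilpotent;
\item[(c)] $\tr\theta_s^2=0$ in $H^0(X_s,\operatorname{Sym}^2\Omega^1_{X_s})$;
\item[(d)] $s$ is a critical point of $\E$;
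\item[(e)] $\E(s)\leq\E(0)$;
\item[(f)] $F(s)=0$.
\end{enumerate}
In particular, $0$ is a local minimum of $\E$, and $\NL$ has codimension at most $h^{-1,2}$ at $0$.
\end{thm}

No smoothness or transversality is assumed. The conditions are pointwise, so they can be imposed on sets that have no analytic structure.

\begin{corollary}\label{cor_main}
Suppose that $0\in\NL$, and let $U\subset S$ be any connected subset containing $0$. If each $s\in U$ satisfies at least one of (b), (c), (d), (e), then $U\subset\NL$.
\end{corollary}

\begin{proof}
The set $U'=\{s\in U\cap\NL\mid\E(s)=\E(0)\}$ contains $0$ and is closed in $U$. Theorem~\ref{thm_main}, applied at a point of $U'$, shows that $U'$ is also open in $U$.
\end{proof}

If $\sigma_{\Dol}$ is holomorphic on a connected subvariety, then $\E$ is constant there (Lemma~\ref{lem_crit}). So (II) is a special case of the corollary, and only the inequality $\E|_U\leq\E(0)$ is needed for it.

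Hu, Shi and Zuo \cite[\S1.3]{HShZ} ask for a description of the locus where $\theta_s$ is nilpotent, which a priori is only real-analytic. The corollary answers this for every connected component that meets $\NL$: such a component is a connected component of $\NL$.

\subsection{Arbitrary initial Higgs bundles}
In general $0$ is not a critical point of $\E_\V$, and a critical point need not be a local minimum \cite{SS}. Local minimality is restored by adding the energy of one more local system. Put
\[
\V':=\V_i(0),\qquad \F:=\E_\V+\E_{\V'},\qquad
\mathcal N:=\{s\in S\mid\V_i(s)\cong\V'\}.
\]

\begin{thm}\label{thm_general}
Let $\V$ be any semisimple local system.
\begin{enumerate}
\item There is a germ of a holomorphic vector-valued function $F$ at $0$ such that
\[
\F(s)-\F(0)=(1+o(1))\,\|F(s)\|^2,
\]
and the sets $\mathcal N$, $\{F=0\}$, $\{d\F=0\}$ and $\{\F\leq\F(0)\}$ agree near $0$.
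\item The set $\mathcal N$ is a closed complex analytic subset of $S$. Its connected component through $0$ is the largest connected complex analytic subvariety through $0$ on which $\sigma_{\Dol}$ is holomorphic.
\end{enumerate}
\end{thm}

If $0\in\NL$, then $\V'\cong\V$ and $\F=2\E$. We deduce Theorem~\ref{thm_main} from this case.

\subsection{Isomonodromic deformations and rescaling}
Our last theorem extends (I) beyond the unit circle.

\begin{thm}\label{thm_Kerz}
Let $\V$ be any semisimple local system.
\begin{enumerate}
\item Let $U\subset S$ be a complex analytic subvariety. If $\lambda\cdot\sigma_{\Dol}$ is isomonodromic on $U$ for one $\lambda\in\C\setminus\R$, then $\sigma_{\Dol}$ is holomorphic on $U$.
\item Suppose that $S$ is the universal cover of a smooth connected algebraic variety $U$, and that $f$ is pulled back from a smooth projective algebraic family over $U$. If $\sigma_{\Dol}$ is holomorphic on a nonempty open subset of $S$, then $\lambda\cdot\sigma_{\Dol}$ is isomonodromic on $S$ for every $\lambda\in\C^*$.
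\end{enumerate}
\end{thm}

Over an algebraic base, (I) therefore holds for all $\lambda\in\C\setminus\R$. This range cannot be enlarged, because real rescalings in rank one are always isomonodromic \cite[Proposition 4.3]{HSYZ}. Singular algebraic bases are covered by passing to a resolution.

In (2), the variety $U$ need not be proper, and the $\pi_1(U)$-orbit of $\V$ may be infinite. There is then no local system on an algebraic total space to which the non-abelian Hodge correspondence could be applied. Our proof is global on $U$, and we do not settle Question~\ref{q_Kerz} for transcendental subvarieties.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm_Kerz}(2), the semisimple local system $\lim_{\lambda\to0}\V_\lambda(0)$ underlies a polarized $\C$-VHS on every fiber.
\end{corollary}

\begin{proof}
For each $s$, the limit of $\V_\lambda(s)$ as $\lambda\to0$ exists and underlies a polarized $\C$-VHS on $X_s$ \cite{Simp92,Simp94}. By the theorem, $\V_\lambda(s)\cong\V_\lambda(0)$.
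\end{proof}

\subsection{Relation to earlier work and organization of the paper}
Toledo \cite{Tol} proved that the energy is plurisubharmonic. The kernel of its Levi form was related to holomorphicity of $\sigma_{\Dol}$ in \cite{Tos,CTW}; see also \cite{HSZ}. We use Hitchin's Hamiltonian description of isomonodromy \cite{Hit26}, and Proposition~\ref{prop_var} is his.

For curves with injective non-abelian Kodaira--Spencer map, $0$ is an isolated point of $\NL$. Theorem~\ref{thm_main} is then a second-order statement, close to \cite[Theorems C and G]{CTW} and to the rigidity theorems for cyclic surfaces in \cite{Lab,LZ}. What is new here is the control of degenerate critical points to all orders. The codimension bound parallels the classical bound for Hodge loci given by Griffiths transversality.

Hu, Shi and Zuo \cite{HShZ} proved the nilpotency conjecture of \cite{HSYZ}, and showed that a holomorphic $\sigma_{\Dol}$ comes from a harmonic bundle on the total space. Their results assume holomorphicity. Question~\ref{q_Kerz} was answered in \cite{HSYZ} for $|\lambda|=1$ and in rank one. Our proof of Theorem~\ref{thm_Kerz}(2) is a nonlinear version of the subharmonicity argument of Griffiths and Schmid for the theorem of the fixed part \cite{Sch}. The identity behind Lemma~\ref{lem_vol} is an instance of the harmonicity of the $L^2$ metric on direct images (see \cite{DPS}), which we verify directly.

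Section~\ref{sec_var} reduces the theorems to curves and collects the variation formulas. Section~\ref{sec_min} proves Theorems~\ref{thm_general} and~\ref{thm_main}, and Section~\ref{sec_Kerz} proves Theorem~\ref{thm_Kerz}. Appendix~\ref{sec_app} contains a volume bound near reducible local systems.

\section*{Notations}
\begin{itemize}
\item We write $i=\sqrt{-1}$. For a holomorphic coordinate $x+iy$ on a Riemann surface, $\Delta=\p_x^2+\p_y^2$.
\item The continuous section $\sigma_{\Dol}$ is called holomorphic on a singular subvariety if it is holomorphic on its regular locus.
\item The relation $a=(1+o(1))b$, where $b\geq0$, means that for each $\epsilon>0$ one has $|a-b|\leq\epsilon b$ near $0$.
\item An \emph{arc} is a holomorphic germ $\gamma:(\C,0)\to(S,0)$.
\end{itemize}

\section{Isomonodromic deformations and the circle action}\label{sec_var}

In this section we restrict to a family of curves. The local systems then form a fixed symplectic manifold, and the circle action is the Hamiltonian flow of the energy.

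\subsection{Reduction to curves}\label{sec_red}
Write $\V=\bigoplus_j\V^j$ with each $\V^j$ irreducible. Intersecting $n-1$ general members of $|mL|$, for $m\gg0$, gives a smooth family of connected curves $C\subset X$. This is possible near any point of $S$, and over a dense Zariski open subset of an algebraic base.

By the Lefschetz theorem, $\pi_1(C_s)\to\pi_1(X_s)$ is surjective. Hence restriction to $C_s$ preserves irreducibility, detects isomorphisms of local systems, and is injective on $H^1$. Harmonic metrics on $X_s$ are pluriharmonic, so the operation $\V\mapsto\V_\lambda(s)$ commutes with restriction and with direct sums. The form $\tr(\theta_s\wedge\theta_s^*)$ is closed, so restriction multiplies the energy by the constant $m^{n-1}$.

Each $\V^j_\lambda(s)$ is irreducible and depends continuously on $s$. For $s$ close to a given point $s_1$, it follows that $\V_\lambda(s)\cong\V_\lambda(s_1)$ if and only if $\V^j_\lambda(s)\cong\V^j_\lambda(s_1)$ for every $j$. We may therefore study the energy and the local systems $\V_\lambda(s)$ on $C$, keeping the summands ordered.

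\subsection{The moduli space of a curve}
Let $\Sigma$ be the surface underlying $C_0$, and let $M$ be the complex manifold of irreducible local systems of rank $r$ on $\Sigma$. Its tangent space at $\rho$ is $H^1(\Sigma,\End\rho)$. Its complex structure $J$ and the symplectic form
\[
\omega(a,b)=-\re\int_\Sigma\tr(a\wedge b)
\]
do not depend on $s$. For each $s$, define on harmonic representatives
\[
g_s(a,b)=\re\int_\Sigma\tr(a\wedge *_sb^*),\qquad I_sa=-*_sa^*,
\]
where $*_s$ is the Hodge star of $C_s$. Complex scalars act on tangent vectors through $I_s$, and $\grad$ denotes the gradient on $(M,g_s)$.

Let $\E(\rho,s)$ be the energy, and let $R^s_\lambda:M\to M$ be the map that multiplies the Higgs field on $C_s$ by $\lambda$. For a real tangent vector $v\in T_sS$, put
\[
\xi_v:=\grad(\p_v\E).
\]
This is a vector field on $M$. We use the following known facts; see \cite{Hit87,Simp92,Simp94} and \cite[\S\S2, 5]{Hit26}.

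\begin{enumerate}
\item[(M1)] The metric $g_s$ is K\"ahler for both $I_s$ and $J$. One has $I_sJ=-JI_s$ and $\omega=g_s(I_s\cdot,\cdot)$. The manifold $(M,I_s)$ is the moduli space of stable Higgs bundles of degree zero on $C_s$.

\item[(M2)] The maps $R^s_{e^{i\varphi}}$ and $R^s_{e^\tau}$ are the flows of $I_s\grad\E$ and $\grad\E$. The first vector field is the class of $i\theta-i\theta^*$, so $|\grad\E|^2\leq2\E$.

\item[(M3)] The energy is a K\"ahler potential for $J$. In $J$-holomorphic coordinates,
\[
g_s(a,b)=\Hess\E(a,b)+\Hess\E(Ja,Jb).
\]

\item[(M4)] One has $\p_v\E=\re H_v$, where $H_v$ is a universal constant times the pairing of $\tr\theta^2$ with the Kodaira--Spencer class of $v$. Thus $H_v$ is $I_s$-holomorphic on $M$ and complex linear in $v$, and $H_v\circ R^s_\lambda=\lambda^2H_v$ for all $\lambda\in\C^*$.

\item[(M5)] The non-abelian Hodge correspondence identifies $M\times S$ real-analytically with the stable locus of $M_{\Dol}(C/S)$, on which $\C^*$ acts holomorphically. All the objects above are real-analytic in $(\rho,s)$ (\cite[Theorem 4.23]{CTW}, \cite[Appendix B]{HSYZ}). For the Dolbeault complex structure, the antilinear part of the differential of a constant section $s\mapsto(\rho,s)$ is a universal nonzero multiple of $v\mapsto\xi_v(\rho)$.
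\end{enumerate}

The constant in (M3) will matter, so we check it. Let $D+wa+O(w^2)$ be a holomorphic family of flat connections with $a$ harmonic. The normalized harmonic metric is stationary at $w=0$. The Laplacian of the energy in $w$ is therefore the sum of the squared norms of the Hermitian parts of $a$ and $Ja$, which is $|a|^2$.

The last assertion of (M5) can also be read off from \cite[Proposition 2.9]{HSYZ}. If $\eta$ represents the Kodaira--Spencer class of $v$, the antiholomorphic derivative of the Higgs bundle is $\bar\eta(\theta^*)$ plus forms orthogonal to the harmonic ones. The harmonic projection of $\bar\eta(\theta^*)$ is metrically dual to $dH_v$, up to a constant.

These facts pass to finite products, with the sum of the energies. For reducible $\V$ we let $M$ be the product over the summands, and we let $\rho=(\V^j|_{C_0})_j\in M$.

\subsection{Variation formulas}
We write $\rho_\lambda(s):=R^s_\lambda\rho$.

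\begin{proposition}[{cf. \cite[\S\S3--4]{Hit26}}]\label{prop_var}
For $v\in T_sS$ and $\lambda\in S^1$,
\begin{gather}
\xi_{iv}=-I_s\xi_v,\qquad (R^s_\lambda)_*\xi_v=\lambda^2\xi_v,\label{eq_xi}\\
\p_v\rho_\lambda=\tfrac12(\lambda^2-1)\,\xi_v(\rho_\lambda).\label{eq_move}
\end{gather}
If $S$ has dimension one, with coordinate $x+iy$, then
\begin{equation}\label{eq_Levi}
\Delta\E=|\xi_{\p_x}|^2.
\end{equation}
\end{proposition}

\begin{proof}
For a holomorphic function $H$ on a K\"ahler manifold and $c\in\C$, one has $\grad\re(cH)=\bar c\grad\re H$. Since $R^s_\lambda$ is an isometry, (M4) gives \eqref{eq_xi}.

The field $I_s\grad\E$ is the Hamiltonian field of $\E(\cdot,s)$ for the fixed form $\omega$. Its derivative in the direction $v$ is therefore $I_s\xi_v$. The formula for the derivative of a flow with respect to a parameter gives, for $\lambda=e^{i\varphi}$,
\[
\p_v\rho_\lambda=\int_0^\varphi\bigl((R^s_{e^{i\psi}})_*I_s\xi_v\bigr)(\rho_\lambda)\,d\psi
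=\Bigl(\int_0^\varphi ie^{2i\psi}\,d\psi\Bigr)\xi_v(\rho_\lambda).
\]
This is \eqref{eq_move}.

The Poisson bracket $\{p,q\}=dq(I_s\grad p)$ is independent of $s$. By (M2) and (M4),
\[
\{\E,\p_x\E\}=2\p_y\E,\qquad\{\E,\p_y\E\}=-2\p_x\E.
\]
Apply $\p_y$ to the first identity and $\p_x$ to the second, and subtract. This gives
\[
\Delta\E=\{\p_y\E,\p_x\E\}=g_s(I_s\xi_{\p_y},\xi_{\p_x})=|\xi_{\p_x}|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_crit}
For a complex submanifold $U\subset S$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma_{\Dol}$ is holomorphic on $U$;
\item[(ii)] $\V_i(s)$ is locally constant on $U$;
\item[(iii)] $\xi_v(\rho)=0$ for all $v\in TU$.
\end{enumerate}
They imply that $\E_\V$ is locally constant on $U$.
\end{lemma}

\begin{proof}
Each condition holds for $\V$ if and only if it holds for all the $\V^j$; for (i) this is proved in \cite[Appendix A]{HShZ}. For irreducible $\V$, the equivalence of (i) and (ii) is statement (I) with $\lambda=i$. The equivalence of (ii) and (iii) follows from \eqref{eq_xi} and \eqref{eq_move}. Finally, $\xi_v(\rho)=0$ means that $dH_v(\rho)=0$. Homogeneity then gives $H_v(\rho)=0$, and hence $\p_v\E=0$.
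\end{proof}

\section{Local minimality of the energy}\label{sec_min}

We compute the leading term of $\F$ along every arc, and pass from arcs to neighborhoods by the curve selection lemma \cite{Loj}. We use the lemma in the following form: if $0$ lies in the closure of a semianalytic set $Z\subset S$, then there is an arc $\gamma$ with $\gamma(t)\in Z$ for all small real $t>0$. The lemma provides a real-analytic path, and its power series defines the arc.

\subsection{The leading term along an arc}
Put $\rho'=\rho_i(0)$. Up to a positive constant, which we suppress,
\[
\F(s)=\E(\rho,s)+\E(\rho',s).
\]
Let $T$ be the space $T_{\rho'}M$, with the norm $g_0$ and the complex structure $-I_0$. Choose a real-analytic chart $(M,\rho')\to(T,0)$ whose derivative at $\rho'$ is the identity. Let $u(s)\in T$ be the coordinate of $\rho_i(s)$. By Section~\ref{sec_red}, we have $\mathcal N=\{u=0\}$ near $0$.

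\begin{proposition}\label{prop_arc}
Let $\gamma$ be an arc. If $u\circ\gamma\equiv0$, then $\F\circ\gamma$ is constant. Otherwise there are $k\geq1$ and $w\in T\setminus\{0\}$ such that
\begin{align}
u(\gamma(t))&=t^kw+O(|t|^{k+1})&&(t\in\C),\label{eq_u}\\
\F(\gamma(t))-\F(0)&=\tfrac12|w|^2t^{2k}+O(|t|^{2k+1})&&(t\in\R).\label{eq_F}
\end{align}
Here $t^kw$ is formed using the complex structure of $T$.
\end{proposition}

\begin{proof}
Taking $\lambda=i$ in \eqref{eq_move} and in (M4) gives
\begin{equation}\label{eq_two}
\p_v\rho_i=-\xi_v(\rho_i),\qquad
\p_v\F=(\p_v\E)(\rho',s)-(\p_v\E)(\rho_i(s),s).
\end{equation}
The second identity proves the first assertion.

Suppose that $u\circ\gamma\not\equiv0$, and write $t=x+iy$. By \eqref{eq_xi} and \eqref{eq_two},
\[
\p_y(u\circ\gamma)=\bigl(-I_0+O(|t|)\bigr)\,\p_x(u\circ\gamma).
\]
The lowest nonzero homogeneous term of $u\circ\gamma$ therefore satisfies the Cauchy--Riemann equation with values in $T$. This proves \eqref{eq_u}.

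Now let $t$ be real, and let $q_t$ be the function $\p_{\dot\gamma(t)}\E$ on $M$, written in the chart. Abbreviate $u(\gamma(t))$ to $u$. Its derivative $\dot u$ is minus the gradient of $q_t$ at $u$, for a metric equal to $g_0+O(|t|)$. The second derivatives of $q_t$ are uniformly bounded near the origin. So \eqref{eq_two} and Taylor's formula at the point $u$ give
\[
\frac{d}{dt}\F(\gamma(t))=q_t(0)-q_t(u)=-(dq_t)_u(u)+O(|u|^2)
=k|w|^2t^{2k-1}+O(t^{2k}).
\]
Integration gives \eqref{eq_F}.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm_general}]
In holomorphic coordinates centered at $0$, expand
\[
u(s)=\sum_{\alpha,\beta}s^\alpha\bar s^\beta u_{\alpha\beta},\qquad\text{and put}\qquad
G(s)=\sum_\alpha s^\alpha u_{\alpha0}.
\]
This is a holomorphic germ with values in $T$. For every arc $\gamma$, the function $G\circ\gamma$ is the holomorphic part of the Taylor series of $u\circ\gamma$. By \eqref{eq_u}, it has the following property:
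\begin{equation}\label{eq_lead}
\text{$G\circ\gamma$ and $u\circ\gamma$ either both vanish or have the same leading term $t^kw$.}
\end{equation}
Fix $\epsilon>0$, and consider the semianalytic sets
\[
\bigl\{|u-G|^2>\epsilon|G|^2\bigr\},\qquad
\bigl\{\bigl|\F-\F(0)-\tfrac12|G|^2\bigr|>\epsilon|G|^2\bigr\}.
\]
By \eqref{eq_lead} and Proposition~\ref{prop_arc}, no arc lies in either set for all small $t>0$. By curve selection, both sets miss a neighborhood of $0$. Put $F=G/\sqrt2$. We obtain the asymptotic formula, together with the equalities $\mathcal N=\{F=0\}=\{\F\leq\F(0)\}$ near $0$.

The zeros of $F$ near $0$ are local minima of $\F$, hence critical points. Conversely, $\F$ is constant along any real-analytic path of critical points. Curve selection then shows that $\{d\F=0,\ \F\neq\F(0)\}$ misses a neighborhood of $0$. This proves (1).

The set $\mathcal N$ is closed. Replacing $0$ by another point of $\mathcal N$ does not change $\V'$, so (1) shows that $\mathcal N$ is complex analytic at each of its points. By Lemma~\ref{lem_crit}, $\sigma_{\Dol}$ is holomorphic on $\mathcal N$.

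Suppose that $\sigma_{\Dol}$ is holomorphic on a connected subvariety $U\ni0$. By Lemma~\ref{lem_crit} and continuity, $\V_i(s)$ is constant on each irreducible component of $U$, and hence on $U$. Thus $U\subset\mathcal N$.
\end{proof}

\subsection{The graded case}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
A semisimple local system underlies a polarized $\C$-VHS exactly when it is fixed by $S^1$ \cite[\S4]{Simp92}. Since $S^1$ is connected, each irreducible summand is then fixed. By (M2), near $0$ the locus $\NL$ is the real-analytic set of those $s$ for which $\rho$ is a critical point of $\E(\cdot,s)$. We also have $\rho'=\rho$, $\F=2\E$ and $\NL\subset\mathcal N$.

\smallskip
\noindent\textbf{Step 1: $\mathcal N=\NL$ near $0$.}
Suppose that $\gamma(t)\in\mathcal N$ for small $t>0$. Then $\xi_{\dot\gamma(t)}(\rho)=0$ by \eqref{eq_xi} and \eqref{eq_move}. The same formulas show that $\rho_\lambda(\gamma(t))$ is constant for every $\lambda\in S^1$, so $\gamma(t)\in\NL$. Curve selection, applied to $\mathcal N\setminus\NL$, proves the claim.

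Theorem~\ref{thm_general} now gives \eqref{eq_main} and the equivalence of (a), (d), (e) and (f). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and (c)$\Rightarrow$(d) follows from (M4). It remains to reduce the number of components of $F$ to $h^{-1,2}$.

\smallskip
\noindent\textbf{Step 2: each leading coefficient $w$ has weight two under $R^0_\lambda$.}
Let $\gamma$, $k$ and $w$ be as in \eqref{eq_u}. For real $t$, put $\xi_t=\xi_{\dot\gamma(t)}$. By \eqref{eq_two}, and since $\rho_i(\gamma(t))=\rho+O(t^k)$,
\[
\xi_t(\rho)=-kt^{k-1}w+O(t^k).
\]
Equations \eqref{eq_xi} and \eqref{eq_move} then give $\rho_\lambda(\gamma(t))=\rho+O(t^k)$ for every $\lambda\in S^1$. Hence, in the chart,
\[
(dR^{\gamma(t)}_\lambda)_\rho\,\xi_t(\rho)=\lambda^2\xi_t\bigl(\rho_\lambda(\gamma(t))\bigr)=\lambda^2\xi_t(\rho)+O(t^k).
\]
Comparing coefficients of $t^{k-1}$ gives $(dR^0_\lambda)_\rho w=\lambda^2w$ in $(T_\rho M,I_0)$.

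\smallskip
\noindent\textbf{Step 3: the coefficients span a space of dimension at most $h^{-1,2}$.}
Choose the $\V^j$ to be sub-variations of Hodge structure. The moduli space of tuples of stable Higgs bundles on $X_0$ has Zariski tangent space
\[
K=\bigoplus_j\mathbb H^1\bigl(X_0,(\End E^j_0,\operatorname{ad}\theta_0^j)\bigr)
\]
at the point $(\V^j)_j$. Restriction to $C_0$ is injective on $K$, because Dolbeault cohomology agrees functorially with cohomology of local systems. It therefore embeds the germ of this moduli space equivariantly in $(M,I_0)$. The local systems $\rho_i(s)$ all come from $X_0$, so they lie in this germ. Consequently $w\in K$.

Let $\mathfrak g^p$ be the part of $\bigoplus_j\End E^j_0$ of Hodge type $(p,-p)$. The subspace of weight $p$ in $K$ is
\[
K_p=\mathbb H^1\bigl(\mathfrak g^p\to\mathfrak g^{p-1}\otimes\Omega^1_{X_0}\to\mathfrak g^{p-2}\otimes\Omega^2_{X_0}\to\cdots\bigr).
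\]
By Step 2, every $w$ lies in $K_2$, and $\dim K_2\leq h^{2,-1}=h^{-1,2}$. The orthogonal projection of $G$ to $K_2$ is holomorphic and still satisfies \eqref{eq_lead}. No other property of $G$ was used in the proof of Theorem~\ref{thm_general}, so we may take for $F$ a constant multiple of this projection.
\end{proof}

\section{Rescaling the Higgs field}\label{sec_Kerz}

Part (1) of Theorem~\ref{thm_Kerz} is a pointwise computation. For part (2), we express the failure of isomonodromy as the Laplacian of a bounded function on the universal cover of the base. We then integrate over all local systems with holomorphic Dolbeault section, which produces a subharmonic function on the base itself.

\subsection{Non-real scalars}
\begin{proof}[Proof of Theorem~\ref{thm_Kerz}(1)]
We may assume that $U$ is smooth and that $\rho_\lambda$ is constant on $U$. The holomorphic map $R_\lambda$ carries the constant section $\rho$ to the constant section $\rho_\lambda$. By (M5), for $v\in T_sU$,
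\[
(dR^s_\lambda)_\rho\,\xi_v(\rho)=\xi_v(\rho_\lambda).
\]
Apply $dH_v$, using (M4) and the identity $dH_v(\xi_v)=|\xi_v|^2$. This gives
\[
\lambda^2|\xi_v(\rho)|^2=|\xi_v(\rho_\lambda)|^2.
\]
Since $\lambda^2$ is not a nonnegative real number, $\xi_v(\rho)=0$. Lemma~\ref{lem_crit} finishes the proof.
\end{proof}

\subsection{A bounded subharmonic potential}
Let $C\to B$ be a smooth projective family of connected curves over a smooth connected algebraic curve, and let $\widetilde B$ be the universal cover. We assume that the fibers have positive genus, since in genus zero there is nothing to prove. Let $M$ be the manifold of irreducible local systems of a fixed rank $r$, and put
\[
Y:=\{\rho\in M\mid\xi_v(\rho)=0\text{ for all }v\in T\widetilde B\}.
\]
The group $\pi_1(B)$ acts on $M\times\widetilde B$, compatibly with $\E$, $g_s$ and $R^s_\lambda$, and it preserves $Y$. For $\rho\in Y$ the energy does not depend on $s$, and we denote it by $\E(\rho)$. Our goal is the following statement.

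\begin{proposition}\label{prop_curve}
For $\rho\in Y$ and $\tau\in\R$, the point $R^s_{e^\tau}\rho$ is independent of $s\in\widetilde B$.
\end{proposition}

Fix $\tau$, and consider the Kempf--Ness function
\[
\phi(\rho,s):=\int_0^\tau\E(R^s_{e^a}\rho,s)\,da.
\]

\begin{lemma}\label{lem_pot}
For $\rho\in Y$,
\[
|\phi(\rho,s)|\leq|\tau|e^{2|\tau|}\E(\rho),\qquad
\Delta\phi(\rho,s)=\bigl|\p_x(R^s_{e^\tau}\rho)\bigr|^2.
\]
\end{lemma}

\begin{proof}
Put $p(a,s)=R^s_{e^a}\rho$ and $\varepsilon(a,s)=\E(p(a,s),s)$. By (M2), $p_a=\grad\E$ and $0\leq\varepsilon_a\leq2\varepsilon$, where subscripts denote derivatives. This gives the bound on $\phi$.

By homogeneity, $H_v$ and $dH_v$ vanish at $p(a,s)$. The section $p(a,\cdot)$ is holomorphic, since it is a $\C^*$-translate of a holomorphic section. Its differential at $s$ is the differential of the constant section through $p(a,s)$ plus the differential of the map $p(a,\cdot):\widetilde B\to M$. The first summand is complex linear by (M5). Hence so is the second, that is, $p_y=I_sp_x$.

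Since $H_v=0$ at $p(a,s)$, we have $\varepsilon_x=g_s(p_a,p_x)$ and $\varepsilon_y=g_s(p_a,p_y)$. Therefore
\[
\omega(p_x,p_y)=|p_x|^2,\qquad\omega(p_a,p_y)=\varepsilon_x,\qquad\omega(p_a,p_x)=-\varepsilon_y.
\]
The form $p^*\omega$ is closed, so $\p_a|p_x|^2=\Delta\varepsilon$. As $p_x=0$ for $a=0$, integration in $a$ completes the proof.
\end{proof}

\subsection{Volumes of tangent subspaces}
Fix $s_0\in\widetilde B$. For $\rho\in Y$ and a real subspace $W\subset T_\rho M$, let $\ell_W(s)$ be the logarithm of the ratio of the volume elements of $g_s|_W$ and $g_{s_0}|_W$.

\begin{lemma}\label{lem_vol}
The function $\ell_W$ is subharmonic on $\widetilde B$.
\end{lemma}

\begin{proof}
Fix $s$, and let $A$ be the linearization of $\xi_{\p_x}$ at its zero $\rho$. By \eqref{eq_xi} and \eqref{eq_Levi}, we have at $\rho$
\[
\Hess(\p_x\E)=g_s(A\cdot,\cdot),\quad
\Hess(\p_y\E)=-g_s(I_sA\cdot,\cdot),\quad
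\Hess(\Delta\E)=2g_s(A\cdot,A\cdot).
\]
Differentiating (M3) gives $\p_xg_s=g_s(P\cdot,\cdot)$ and $\p_yg_s=g_s(Q\cdot,\cdot)$, where
\[
P=A-JAJ,\qquad Q=-I_s(A+JAJ).
\]
It also gives, by the parallelogram law,
\[
(\Delta g_s)(a,a)=2|Aa|^2+2|AJa|^2=|Pa|^2+|Qa|^2.
\]
Let $(a_j)$ be a $g_s$-orthonormal basis of $W$, and let $\Pi$ be the orthogonal projection to $W$. Differentiating the logarithm of the Gram determinant twice, we find
\[
2\Delta\ell_W=\sum_j\bigl((\Delta g_s)(a_j,a_j)-|\Pi Pa_j|^2-|\Pi Qa_j|^2\bigr)\geq0.\qedhere
\]
\end{proof}

\subsection{Behavior at a puncture}
Identify a neighborhood of a puncture of $B$ with the punctured unit disc. Cover it by the upper half-plane $\mathbb H$ through $z\mapsto e^{2\pi iz}$, and lift this map to $\mathbb H\to\widetilde B$. We regard $\ell_W$ as a function on $\mathbb H$.

\begin{lemma}\label{lem_cusp}
Let $\im z_0>1$, and let $\nu_{z_0}$ be the harmonic measure of the half-plane $\{\im z>1\}$ seen from $z_0$. Then
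\[
e^{\ell_W(z_0)}\leq1+\int_{\im z=1}e^{\ell_W}\,d\nu_{z_0}.
\]
\end{lemma}

\begin{proof}
In this proof, the letter $c$ denotes constants that may depend on $\rho$, $W$ and $z_0$, but not on $z$. Put $K=K(z)=2(1+|z|^2)/\im z$.

\smallskip
\noindent\textbf{Step 1: $\ell_W(z)\leq c\sqrt K$ on $\mathbb H$.}
By Royden's theorem \cite{Roy}, or the Schwarz lemma in genus one, the classifying map from $\mathbb H$ to Teichm\"uller space does not increase distance from the Kobayashi metric to the Teichm\"uller metric. The least dilatation of a marked map $C_i\to C_z$ is therefore at most $e^d$, where $d$ is the distance from $i$ to $z$ in curvature $-1$. Since $e^d\leq2\cosh d=K/2$, there is a $K$-quasiconformal marked diffeomorphism $C_i\to C_z$. Use it to put both complex structures on $\Sigma$.

The harmonic metric of $\rho$ on $C_z$ is an equivariant map $h:\widetilde\Sigma\to GL_r(\C)/U(r)$. Its energy on $C_z$ is independent of $z$, so its energy for the fixed structure $C_i$ is at most $cK$.

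Take a fixed coordinate disc of radius $2$ in $\widetilde C_i$. By Fubini's theorem and the Cauchy--Schwarz inequality, some concentric circle of radius between $1$ and $2$ has image of length at most $c\sqrt K$. For each point $q$ of the target, $\dist(h(\cdot),q)$ is subharmonic on $\widetilde C_z$ and so obeys the maximum principle. Hence the image of the disc of radius $1$ has diameter at most $c\sqrt K$. The same bound follows for any fixed compact set $\Omega\subset\widetilde\Sigma$.

Choose $\Omega$ to contain a fundamental domain, a point $x_0$, and the translates of $x_0$ by generators $\delta_j$ of $\pi_1(\Sigma)$. Scale $h$ so that $\det h(x_0)=1$. The function
\[
q\longmapsto\max_j\dist\bigl(q,\rho(\delta_j)q\bigr)
\]
is convex on the space of metrics of determinant one. It is also proper. Otherwise $\rho$ would fix a point at infinity of $SL_r(\C)/SU(r)$, and hence a nontrivial flag, contrary to irreducibility. A proper convex function grows at least linearly, and its value at $h(x_0)$ is at most $c\sqrt K$. Thus $\dist(h,\operatorname{id})\leq c\sqrt K$ on $\Omega$.

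Represent a basis of $W$ by fixed closed forms. Their squared $L^2$ norms for $(h,C_z)$ are at most $cKe^{c\sqrt K}$, and the norms of their harmonic representatives are no larger. Hadamard's inequality gives the claim.

\smallskip
\noindent\textbf{Step 2: a Phragm\'en--Lindel\"of argument.}
By Lemma~\ref{lem_vol}, $\ell_W(z_0)$ is at most the integral of $\ell_W^+=\max(\ell_W,0)$ against the harmonic measure of the half-disc $\{|z-i|<R,\ \im z>1\}$.

On the semicircle $z=i+Re^{i\vartheta}$, the reflection principle shows that this measure is at most $cR^{-1}d\vartheta$ for large $R$. Step 1 gives $\ell_W^+\leq c\sqrt{R/\sin\vartheta}$ there. The semicircle therefore contributes $O(R^{-1/2})$. On the diameter, the harmonic measure is at most $\nu_{z_0}$. Letting $R\to\infty$ gives
\[
\ell_W(z_0)\leq\int\ell_W^+\,d\nu_{z_0}.
\]
The lemma follows from Jensen's inequality and $e^{\ell_W^+}\leq1+e^{\ell_W}$.
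\end{proof}

The constants in Step 1 may blow up as $\rho$ approaches a reducible local system. They do not appear in the final inequality, so that inequality can be integrated over $\rho$.

\subsection{Integration over the moduli space}
For $\Lambda>0$, put $Y_\Lambda=\{\rho\in Y\mid\E(\rho)<\Lambda\}$. Let $Y_\Lambda^k$ be the set of points near which $Y_\Lambda$ is a $C^1$ submanifold of $M$ of real dimension $k$. Let $\mu_s$ be the volume measure of $g_s$ on $Y^k_\Lambda$; for $k=0$ this is the counting measure. The next lemma is proved in Appendix~\ref{sec_app}.

\begin{lemma}\label{lem_finite}
The union of the sets $Y^k_\Lambda$, for $k\geq0$, is dense in $Y_\Lambda$. The function $V(s):=\mu_s(Y^k_\Lambda)$ is finite and locally bounded on $\widetilde B$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_curve}]
Fix $\Lambda$ and $k$. For $\rho\in Y^k_\Lambda$, put $\ell(\rho,s)=\ell_{T_\rho Y^k_\Lambda}(s)$, so that $\mu_s=e^{\ell(\cdot,s)}\mu_{s_0}$. The set $Y^k_\Lambda$ is invariant under $\pi_1(B)$. Hence $V$ and
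\[
\Phi(s):=\int_{Y^k_\Lambda}e^{\phi(\rho,s)}\,d\mu_s(\rho)
=\int_{Y^k_\Lambda}e^{\phi+\ell}\,d\mu_{s_0}
\]
descend to functions on $B$.

Near a puncture, integrating Lemma~\ref{lem_cusp} against $\mu_{s_0}$ gives
\[
V(z_0)\leq V(s_0)+\sup_{\im z=1}V(z).
\]
The line $\{\im z=1\}$ maps to a circle in $B$, so the right side is finite by Lemma~\ref{lem_finite}. Thus $V$ is bounded on $B$. By Lemma~\ref{lem_pot}, so is $\Phi$.

Lemmas~\ref{lem_pot} and~\ref{lem_vol} give
\begin{equation}\label{eq_sub}
\Delta e^{\phi+\ell}\geq e^{\phi+\ell}\,\bigl|\p_x(R^s_{e^\tau}\rho)\bigr|^2\geq0.
\end{equation}
By the theorems of Fubini and Tonelli, $\Delta\Phi=\int\Delta e^{\phi+\ell}\,d\mu_{s_0}$ as distributions. So $\Phi$ agrees almost everywhere with a bounded subharmonic function on $B$. Such a function extends subharmonically to the smooth compactification of $B$, and is therefore constant.

It follows that $\Delta e^{\phi+\ell}$ vanishes almost everywhere on $Y^k_\Lambda\times\widetilde B$. By \eqref{eq_sub} and continuity, $\p_x(R^s_{e^\tau}\rho)=0$ for all $\rho\in Y^k_\Lambda$, in every holomorphic coordinate. Thus $R^s_{e^\tau}\rho$ is independent of $s$. This condition on $\rho$ is closed, so by Lemma~\ref{lem_finite} it holds on $Y_\Lambda$. Finally, $\Lambda$ was arbitrary.
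\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Kerz}(2)]
The character of $\V_i(s)$ is real-analytic in $s$, and it is constant on a nonempty open set by Lemma~\ref{lem_crit}. It is therefore constant on $S$.

Choose a dense affine open subset $U'\subset U$ over which the family of curves of Section~\ref{sec_red} exists. Every tangent vector of $U'$ is tangent to a smooth connected locally closed algebraic curve $B\subset U'$. For any lift $\widetilde B\to S$, Lemma~\ref{lem_crit} shows that each irreducible summand of $\V$ restricts to a point $\rho$ of the corresponding set $Y$.

By Proposition~\ref{prop_curve}, $R^s_{e^\tau}\rho$ is constant on $\widetilde B$. It belongs to $Y$ by the homogeneity of $H_v$. Equations \eqref{eq_xi} and \eqref{eq_move} then show that $R^s_{e^{\tau+i\varphi}}\rho$ is constant as well. Hence the character of $\V_\lambda(s)$ has zero differential over $U'$ for every $\lambda\in\C^*$. By continuity, it has zero differential on all of $S$.
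\end{proof}

\appendix
\section{Finiteness of volume}\label{sec_app}

The closure of $Y_\Lambda$ may contain reducible local systems, where the metrics $g_s$ are singular. We therefore bound volumes in the space of connections.

Here \emph{definable} means globally subanalytic. Such sets form an o-minimal structure, so they admit cell decompositions and definable choice \cite{vdDM}. In a definable family of subsets of a fixed ball, each of dimension at most $k$, the $k$-dimensional volumes are uniformly bounded. This follows from the Cauchy--Crofton formula; see \cite{YC}.

\begin{proof}[Proof of Lemma~\ref{lem_finite}]
Let $\mathbb D\subset\widetilde B$ be a small closed disc. Using harmonic Beltrami differentials, realize the curves $C_s$, for $s$ near $\mathbb D$, by smooth operators $*_s$ on $\Sigma$ that depend real-analytically on $s$.

On the trivial Hermitian bundle of rank $r$, write a connection as $D=\nabla+\Psi$, with $\nabla$ unitary and $\Psi$ Hermitian. Harmonic bundles on $C_s$ are the solutions of
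\begin{equation}\label{eq_Hit}
D^2=0,\qquad d_\nabla(*_s\Psi)=0,
\end{equation}
modulo unitary gauge transformations. The energy is $\frac12\|\Psi\|^2$, and multiplying the Higgs field by $i$ replaces $D$ by $\nabla-*_s\Psi$.

Near a solution $(s_1,\nabla_1+\Psi_1)$, impose the Coulomb gauge condition $d_{\nabla_1}^*(\nabla-\nabla_1)=0$. Together with \eqref{eq_Hit}, this is an elliptic system that is real-analytic in $(s,D)$ on a Sobolev space of high order. By the analytic implicit function theorem, its solutions near the given one form a real-analytic subset of a finite-dimensional real-analytic manifold of pairs $(s,D)$. This does not require irreducibility.

An energy bound gives uniform bounds on all derivatives of the harmonic map. The solutions with $s\in\mathbb D$ and energy at most $\Lambda$ are therefore compact modulo gauge; see also \cite[\S7]{Simp94}. Hence finitely many compact semianalytic pieces of the local models contain a representative of each such solution. Let $Z$ be their disjoint union, placed in a Euclidean space.

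Embed the character variety in $\C^N$ by traces, and let $\chi(D)\in\C^N$ be the character of $D$. The energy, $\chi(D)$ and $\chi(\nabla-*_s\Psi)$ are restrictions to $Z$ of real-analytic maps, so they are definable.

By Lemma~\ref{lem_crit} and analytic continuation, an irreducible $\rho$ belongs to $Y$ exactly when $R^s_i\rho$ is constant on $\mathbb D$. So $\rho\in Y_\Lambda$ exactly when there is $b\in\C^N$ with the following property: for every $s\in\mathbb D$, some $(s,D)\in Z$ of energy less than $\Lambda$ satisfies
\[
\chi(D)=\rho,\qquad\chi(\nabla-*_s\Psi)=b.
\]
Thus $Y_\Lambda$ is definable, and so is each $Y^k_\Lambda$. Cell decomposition gives the density statement.

By definable choice, there is a definable family of maps $\zeta_s:Y^k_\Lambda\to Z$, for $s\in\mathbb D$, such that $\zeta_s(\rho)=(s,D)$ with $\chi(D)=\rho$. Each $\zeta_s$ is injective, and it is $C^1$ outside a set of dimension less than $k$.

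Let $a$ be a tangent vector to $Y^k_\Lambda$ at a point where $\zeta_s$ is $C^1$. The derivative $\dot D$ of the connection in the direction $a$ is a closed form representing $a$. The background metric is harmonic for $D$, and harmonic representatives minimize the $L^2$ norm. Hence
\[
|a|_{g_s}\leq\|\dot D\|_{L^2}\leq c\,|d\zeta_s(a)|,
\]
where $c$ is uniform because $Z$ is compact. It follows that $V(s)$ is at most $c^k$ times the Euclidean $k$-volume of $\zeta_s(Y^k_\Lambda)$. These sets form a bounded definable family of dimension at most $k$, so their volumes are bounded uniformly for $s\in\mathbb D$.
\end{proof}

\end{document}
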